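\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,amscd}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\DeclareMathOperator{\per}{per}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Critical orbits and periods of curves]{Critical orbits and periods of curves\\ for split rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A_1$ and $A_2$ be complex rational maps of degree at least two, neither
of which is a power, Chebyshev, or Latt\`es map. Pakovich proved that the
periodic curves of $(x,y)\mapsto(A_1(x),A_2(y))$ that are neither vertical nor
horizontal have bounded periods. We give a short proof of this theorem, which
follows a critical orbit of the map induced on the curve and uses only
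classical facts. The method also gives explicit bounds. For instance, if $A_1$
is not postcritically finite, then no period exceeds $2\deg A_1-2$.
\end{abstract}

\maketitle

\section{Introduction}

Two complex rational maps $A_1,A_2$ of degree at least two define a split
endomorphism
\[
 \Phi=(A_1,A_2)\colon\ (x,y)\longmapsto(A_1(x),A_2(y))
\]
of $\P^1\times\P^1$. In this note, a \emph{periodic curve} is an irreducible
algebraic curve $C\subset\P^1\times\P^1$ that has dominant coordinate
projections and satisfies $\Phi^{\circ r}(C)=C$ for some $r\geq1$. The smallest
such $r$ is its \emph{period} $\per_\Phi(C)$. A rational map of degree
$d\geq2$ is \emph{special} if it is either conjugate to one of $z^{\pm d}$,
$\pm T_d$, where $T_d$ is the Chebyshev polynomial, or is a Latt\`es map. For
such maps the periods may be unbounded (see \cite{Pak}).

The invariant curves of $\Phi$ were described by Medvedev and Scanlon \cite{MS}
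for polynomials, and by Pakovich \cite{PakInv} for rational maps. For
non-special polynomials of degree $d$, Ghioca and Nguyen \cite{GN} bounded the
periods in terms of $d$. Pakovich \cite{PakPoly} later found a sharp bound in
terms of the symmetries of the Julia sets, which implies the bound $d^2$. For
rational maps, he recently obtained the following result
\cite[Theorem~1.1]{Pak}.

\begin{theorem}\label{thm:main}
Let $A_1,A_2$ be non-special complex rational maps of degree at least two. Then
there is an integer $N\geq1$, depending only on $A_1$ and $A_2$, such that
\[
 (A_1^{\circ N},A_2^{\circ N})(C)=C
\]
for all irreducible $(A_1,A_2)$-periodic curves $C$ with dominant coordinate
projections. Equivalently, the periods of all these curves divide $N$.
\end{theorem}

The proof in \cite{Pak} has two substantial ingredients. The theory of
semiconjugacies and generalized Latt\`es maps, in the form given in
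\cite{PakInv}, reduces the problem to maps commuting with iterates of a single
map. Beaumont's theorem \cite{Beaumont} on the stabilization of centralizers
then applies. That theorem in turn rests on arithmetic equidistribution,
Zdunik's theorem on characteristic exponents, a specialization argument, and
Ritt's theorem on commuting maps.

The purpose of this note is to prove Theorem~\ref{thm:main} with neither
ingredient. We use the Riemann--Hurwitz formula, the coordinates of K\oe nigs
and B\"ottcher, and standard facts about special and postcritically finite
maps. Beaumont's stabilization theorem for non-special maps becomes a
consequence: apply Theorem~\ref{thm:main} to the graphs of the maps commuting
with an iterate of $A_1=A_2$.

The idea is that the map induced on a periodic curve has a critical point, and
this forces the curve to contain a point whose two coordinates are
postcritical. If this point has an infinite orbit, it determines the curve. If
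it is periodic, it belongs to a fixed finite set. In the latter case, the
images of the curve differ near this point by rotations of a local coordinate,
and we bound the orders of these rotations by counting the zeros and poles of
one rational function.

The same method gives explicit bounds, which the proof in \cite{Pak} does not.

\begin{theorem}\label{thm:explicit}
Let $A_1,A_2$ be non-special rational maps of degree $d\geq2$, and let $C$ be a
periodic curve of $\Phi=(A_1,A_2)$.
\begin{enumerate}
\item If $A_1$ is not postcritically finite, then $\per_\Phi(C)\leq 2d-2$.
\item If $A_1$ is postcritically finite, then so is $A_2$, and
$\per_\Phi(C)\leq kd^k$, where $k$ is the least common multiple of the lengths
of the cycles in the postcritical sets of $A_1$ and $A_2$.
\item If $A_1$ and $A_2$ are polynomials, then $\per_\Phi(C)\leq d$.
\end{enumerate}
\end{theorem}

In case (2), we do not obtain a bound depending on $d$ alone.

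Several steps have antecedents. The passage to the normalization of the curve
is as in \cite[Theorem~4.1]{PakInv}. Lemma~\ref{lem:post} adapts Milnor's
argument with backward orbits for Latt\`es maps \cite[Lemma~3.4]{Milnor}.
Algebraic relations between the linearizing functions of rational maps were
studied in \cite{PakPoin}, and between B\"ottcher coordinates of polynomials
in \cite{Xie}, among other works. The count that ends the proof of
Lemma~\ref{lem:rot} is the usual bound for the order of a symmetry of a
rational map (cf.\ \cite[Section~4]{fin}). Finally, the plan of first finding
a finite set of periodic points that serves all the objects at once is also
that of \cite{Beaumont}, where the set is found by equidistribution.

Section~2 contains four lemmas, and Section~3 deduces Theorem~\ref{thm:main}
from them. Section~4, which is not needed for Theorem~\ref{thm:main}, proves
Theorem~\ref{thm:explicit}.

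\section{Preliminaries}\label{sec:prelim}

\subsection{Semiconjugacies and postcritical sets}

We need two standard facts about special maps. First, the iterates of a
non-special map are non-special (see \cite[Lemma~2.12]{fin}). Second, a
rational map $A$ of degree at least two is special whenever $X\circ B=A\circ X$
for a nonconstant holomorphic map $X\colon R\to\P^1$, where either $B$ is a
holomorphic self-map of a torus $R$, or $R=\P^1$ and $B$ is a power map. For a
torus this is the definition of a Latt\`es map, and for a power map it is
\cite[Lemma~3.8]{Milnor}.

\begin{lemma}\label{lem:sphere}
Let $A$ be a non-special rational map of degree $d\geq2$, and let $R$ be a
compact Riemann surface. Suppose that nonconstant holomorphic maps
$B\colon R\to R$ and $X\colon R\to\P^1$ satisfy $X\circ B=A^{\circ r}\circ X$
for some $r\geq1$. Then $R\cong\P^1$, $\deg B=d^r$, and $B$ is not conjugate to
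a power map.
\end{lemma}

\begin{proof}
Comparing degrees gives $\deg B=d^r\geq2$, so $R$ has genus at most one by the
Riemann--Hurwitz formula. The two facts above exclude a torus and a power map.
\end{proof}

The \emph{postcritical set} $P(A)$ of a rational map $A$ of degree at least two
consists of the points $A^{\circ n}(c)$, where $c$ is a critical point and
$n\geq1$. We do not take the closure. Equivalently, $P(A)$ is the set of
critical values of the iterates of $A$. It is nonempty and forward invariant,
and $P(A^{\circ r})=P(A)$ for all $r\geq1$. The map $A$ is
\emph{postcritically finite} if $P(A)$ is finite. In this case, each cycle of
$A$ is repelling or superattracting \cite[Corollary~14.5]{MilnorBook}.

\begin{lemma}\label{lem:post}
Let $A,B$ be rational maps of degree at least two, and let $X$ be a nonconstant
rational map with $X\circ B=A\circ X$. Then $X(P(B))\subset P(A)$. Moreover,
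$A$ is postcritically finite if and only if $B$ is.
\end{lemma}

\begin{proof}
By forward invariance, the inclusion follows once we show that $X(v)\in P(A)$
for $v=B(c)$, where $c$ is a critical point of $B$. Assume the contrary, and
choose points $c_1=c,c_2,c_3,\dots$ with $B(c_{n+1})=c_n$. Since $X(v)$ is not
a critical value of $A^{\circ n}$, taking local degrees at $c_n$ in
$A^{\circ n}\circ X=X\circ B^{\circ n}$ gives
\begin{equation}\label{eq:deg}
 \deg_{c_n}X=\deg_vX\cdot\deg_{c_n}B^{\circ n}\geq2.
\end{equation}
Thus all the $c_n$ are critical points of $X$, and some point $y$ occurs among
them infinitely often. Then $y$ is periodic and its cycle contains $c$, so
$\deg_yB^{\circ n}\to\infty$. This contradicts \eqref{eq:deg}, whose left side
is at most $\deg X$.

Next, a critical value of $A^{\circ n}$ is a critical value of
$A^{\circ n}\circ X=X\circ B^{\circ n}$. Hence each point of $P(A)$ lies in
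$X(P(B))$ or is a critical value of $X$. So $P(A)$ and $X(P(B))$ differ by a
finite set, which proves the last assertion.
\end{proof}

\subsection{Periodic curves}

Let $A_1,A_2$ be non-special, and let $C$ be a periodic curve with
$\Phi^{\circ r}(C)=C$. Denote by $R$ the normalization of $C$ and by
$X_1,X_2\colon R\to\P^1$ the two coordinates, which are nonconstant. The
restriction of $\Phi^{\circ r}$ to $C$ lifts to a map $B$ making the diagram
\begin{equation}\label{eq:lift}
\begin{CD}
R @>{B}>> R\\
@V{X_i}VV @VV{X_i}V\\
\P^1 @>{A_i^{\circ r}}>> \P^1
\end{CD}
\end{equation}
commute for $i=1,2$. By Lemma~\ref{lem:sphere}, $R\cong\P^1$ and
$\deg A_1=\deg A_2$. By Lemma~\ref{lem:post}, if one of the maps $A_1,A_2,B$ is
postcritically finite, then all three are.

\begin{lemma}\label{lem:shift}
For a periodic curve $C$ and integers $k_1,k_2\geq0$, the curve
$(A_1^{\circ k_1},A_2^{\circ k_2})(C)$ is periodic and has the same period as
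$C$.
\end{lemma}

\begin{proof}
The maps $\Psi=(A_1^{\circ k_1},A_2^{\circ k_2})$ and
$\Psi'=(A_1^{\circ k_2},A_2^{\circ k_1})$ commute with $\Phi$. Hence the period
of $\Psi(C)$ divides that of $C$ and is divisible by that of
$\Psi'(\Psi(C))$. The last curve is $\Phi^{\circ(k_1+k_2)}(C)$, which has the
same period as $C$.
\end{proof}

\subsection{Rotations at a fixed point}

Let $p$ be a repelling or superattracting fixed point of a rational map $A$. By
the theorems of K\oe nigs and B\"ottcher
\cite[Theorems~8.2 and~9.1]{MilnorBook}, there is a biholomorphic germ
$\psi\colon(\C,0)\to(\P^1,p)$ such that
\begin{equation}\label{eq:normal}
 A(\psi(u))=\psi(\lambda u^m),
\end{equation}
where either $m=1$ and $|\lambda|>1$, or $m\geq2$ and $\lambda=1$. We regard
$\psi$ as an element of the field of meromorphic germs at $0$. Let $G(\psi)$ be
the set of roots of unity $\zeta$, of order prime to $m$, for which
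$\psi(\zeta u)$ is algebraic over $\C(\psi(u))$.

\begin{lemma}\label{lem:rot}
If $A$ is a non-special map of degree $d\geq2$, then $|G(\psi)|\leq d$.
\end{lemma}

\begin{proof}
For $\zeta,\zeta'\in G(\psi)$, the germ $\psi(\zeta\zeta'u)$ is algebraic over
$\C(\psi(\zeta u))$, and hence over $\C(\psi(u))$. So $G(\psi)$ is a group of
roots of unity, and it is enough to show that each of its finite subgroups
$H=\langle\zeta\rangle$ has order $n\leq d$.

The field
\[
 L=\C\bigl(\psi(\eta u):\eta\in H\bigr)
\]
is a finite extension of $\C(\psi)$, so it is the function field of a compact
Riemann surface $S$. The substitution $u\mapsto\zeta u$ permutes the $n$
distinct generators of $L$ cyclically. It therefore defines an automorphism
$\sigma$ of $S$ of order $n$. The substitution $u\mapsto\lambda u^m$ also maps
$L$ into itself, because
\[
 \psi(\eta^m\lambda u^m)=A(\psi(\eta u))
\]
and $\eta\mapsto\eta^m$ is a bijection of $H$. It defines a nonconstant
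holomorphic map $F\colon S\to S$. Write $X\colon S\to\P^1$ for the function
given by $\psi\in L$. Then \eqref{eq:normal} and the identity
$\lambda(\zeta u)^m=\zeta^m\cdot\lambda u^m$ yield
\[
 X\circ F=A\circ X,\qquad F\circ\sigma=\sigma^{\circ m}\circ F.
\]

By Lemma~\ref{lem:sphere}, $S\cong\P^1$, $\deg F=d$, and $F$ is not conjugate
to a power map. Choose a coordinate $z$ on $S$ with $\sigma(z)=\varepsilon z$,
where $\varepsilon$ is a primitive $n$th root of unity. Since $F$ is not a
monomial in $z$, it has a zero or a pole in $\C^*$. Since
$F(\varepsilon z)=\varepsilon^mF(z)$, it then has at least $n$ zeros or at
least $n$ poles. Thus $n\leq d$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We begin with curves passing through a fixed point.

\begin{proposition}\label{prop:fixed}
Let $A_1,A_2$ be non-special rational maps of degree $d\geq2$. For $i=1,2$, let
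$p_i$ be a repelling or superattracting fixed point of $A_i$. Then every
periodic curve $C$ containing $(p_1,p_2)$ has period at most $d$.
\end{proposition}

\begin{proof}
Take $\psi_i,\lambda_i,m_i$ as in \eqref{eq:normal} for $A_i$ at $p_i$, and
consider diagram \eqref{eq:lift}. The map $B$ sends the finite set of points of
$R$ over $(p_1,p_2)$ into itself. Replacing $r$ by a multiple, we may assume
that $B$ fixes one of these points, $z_0$. Taking local degrees at $z_0$ gives
$m_1^r=\deg_{z_0}B=m_2^r$. Put $m=m_1=m_2$ and $M=m^r$, so that
$A_i^{\circ r}(\psi_i(u))=\psi_i(\lambda_i^ru^M)$.

We first find the branch of $C$ at $z_0$. Choose a local parameter $t$ at $z_0$
with $X_1=\psi_1(t^a)$, $a\geq1$, and write
\[
 X_2=\psi_2(h(t)),\qquad h(t)=\gamma t^b(1+w(t)),
\]
where $\gamma\neq0$, $b\geq1$, and $w(0)=0$. For $i=1$, diagram \eqref{eq:lift}
says that $B(t)^a=\lambda_1^rt^{aM}$, so $B(t)=\kappa t^M$ for a constant
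$\kappa$. For $i=2$, it says that $h(\kappa t^M)=\lambda_2^rh(t)^M$. Therefore
\begin{equation}\label{eq:coef}
 \kappa^a=\lambda_1^r,\qquad \kappa^b=\lambda_2^r\gamma^{M-1},\qquad
 1+w(\kappa t^M)=(1+w(t))^M.
\end{equation}
If $w$ had a zero of finite order $e$, the lowest nonconstant terms in the last
equality would give $M=1$ and $\kappa^e=1$. This is impossible, since
$|\lambda_1|>1$ when $M=1$. Hence $w=0$, and $C$ contains the branch
\[
 \Gamma(\gamma)\colon\ t\longmapsto\bigl(\psi_1(t^a),\psi_2(\gamma t^b)\bigr).
\]

Next we follow this branch under $\Phi$. Fix $\omega$ with
$\omega^a=\lambda_1$, taking $\omega=1$ if $m\geq2$, and put
$\xi=\lambda_2\omega^{-b}$. For any $\delta\neq0$ and $s=\omega t^m$, we have
\[
 \Phi\bigl(\psi_1(t^a),\psi_2(\delta t^b)\bigr)
 =\bigl(\psi_1(s^a),\psi_2(\xi\delta^ms^b)\bigr).
\]
Thus $\Phi^{\circ j}(C)$ contains $\Gamma(\gamma_j)$, where $\gamma_0=\gamma$
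and $\gamma_{j+1}=\xi\gamma_j^m$. If $m=1$, then $\gamma_j=\xi^j\gamma$, and
$\xi^{ar}=\lambda_2^{ar}\lambda_1^{-br}=1$ by \eqref{eq:coef}. If $m\geq2$,
then $\gamma$ is a root of unity by \eqref{eq:coef}, and
$\gamma_j=\gamma^{m^j}$ has order prime to $m$ for all large $j$. In both cases
there is $\ell$ such that, for all $j\geq\ell$, the ratio
$\gamma_j/\gamma_\ell$ is a root of unity of order prime to $m$.

Since the curves $\Phi^{\circ j}(C)$ are algebraic, all the germs
$\psi_2(\gamma_jt^b)$ are algebraic over $\C(\psi_1(t^a))$. Hence any two of
them are algebraically dependent. Substituting $u=\gamma_\ell t^b$, we conclude
that
\[
 \gamma_j/\gamma_\ell\in G(\psi_2),\qquad j\geq\ell.
\]
By Lemma~\ref{lem:rot}, two of the numbers
$\gamma_\ell,\dots,\gamma_{\ell+d}$ coincide, say $\gamma_i=\gamma_j$ with
$i<j$. The irreducible curves $\Phi^{\circ i}(C)$ and $\Phi^{\circ j}(C)$ then
share a branch, so they are equal. Thus $\per_\Phi(C)\leq j-i\leq d$.
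\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It is enough to show that only finitely many periods occur, since their least
common multiple can then serve as $N$. Let $C$ be a periodic curve, let
$B,X_1,X_2$ be as in \eqref{eq:lift}, and put $d=\deg A_1=\deg A_2$. By
Lemma~\ref{lem:post},
\begin{equation}\label{eq:key}
 (X_1(v),X_2(v))\in C\cap\bigl(P(A_1)\times P(A_2)\bigr)
 \qquad\text{for all }v\in P(B).
\end{equation}

\smallskip\noindent
\emph{Case 1: $A_1$ is not postcritically finite.}
Then neither is $B$, so some $v\in P(B)$ has an infinite orbit. The
$A_1$-orbit of $X_1(v)$ is infinite as well. By \eqref{eq:key}, the curve $C$
contains a point
\[
 \bigl(A_1^{\circ k_1}(c_1),A_2^{\circ k_2}(c_2)\bigr),
\]
where $c_i$ is a critical point of $A_i$ and the orbit of $c_1$ is infinite.
There are finitely many pairs $(c_1,c_2)$, so it suffices to show that this
pair determines the period.

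Let $C'$ be a periodic curve containing a point
$(A_1^{\circ l_1}(c_1),A_2^{\circ l_2}(c_2))$. By Lemma~\ref{lem:shift}, the
curves
\[
 D=(A_1^{\circ l_1},A_2^{\circ l_2})(C),\qquad
 D'=(A_1^{\circ k_1},A_2^{\circ k_2})(C')
\]
have the same periods as $C$ and $C'$, respectively. Both contain the point
\[
 \bigl(A_1^{\circ(k_1+l_1)}(c_1),A_2^{\circ(k_2+l_2)}(c_2)\bigr),
\]
and hence its orbit under an iterate of $\Phi$ that fixes both curves. This
orbit is infinite, so $D=D'$ and $\per_\Phi(C)=\per_\Phi(C')$.

\smallskip\noindent
\emph{Case 2: $A_1$ is postcritically finite.}
Then so are $A_2$ and $B$. Let $k$ be the least common multiple of the lengths
of the cycles in the finite sets $P(A_1)$ and $P(A_2)$. It does not depend on
$C$. The set $P(B)$ is finite, nonempty, and forward invariant, so it contains
a periodic point $v$. The point $p_i=X_i(v)$ is periodic for $A_i$ and lies in
$P(A_i)$ by \eqref{eq:key}. Hence it is a fixed point of $A_i^{\circ k}$, and
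it is repelling or superattracting because $A_i$ is postcritically finite.
Applying Proposition~\ref{prop:fixed} to the non-special maps
$A_1^{\circ k},A_2^{\circ k}$, we see that the period of $C$ under
$\Phi^{\circ k}$ is at most $d^k$. Therefore $\per_\Phi(C)\leq kd^k$.
\end{proof}

\section{Explicit bounds on periods}\label{sec:explicit}

Part (2) of Theorem~\ref{thm:explicit} was proved in Case~2 above. For part
(1), we refine Case~1 by parametrizing all the curves $\Phi^{\circ j}(C)$ at
once, with a common first coordinate. The construction uses the language of
difference fields, as in \cite{MS}.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}\,\textup{(1)}]
Put $C_j=\Phi^{\circ j}(C)$, and let $\Omega$ be an algebraic closure of
$\C(x)$. The substitution $x\mapsto A_1(x)$ extends to a $\C$-automorphism
$\tau$ of $\Omega$. Let $W$ be the set of $y\in\Omega$ such that $(x,y)$
satisfies the equation of one of the curves $C_j$. This set is finite and
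nonempty, and it contains no constants. If $(x,y)$ lies on $C_j$, then
$(\tau(x),A_2(y))$ lies on $C_{j+1}$, and hence so does
$(x,\tau^{-1}(A_2(y)))$. Thus $y\mapsto\tau^{-1}(A_2(y))$ maps $W$ into itself,
and it has a periodic orbit $y_0,y_1,\dots$, of some period $s$. Replacing $C$
by one of the $C_j$, we may assume that $(x,y_j)$ lies on $C_j$ for all $j$.

The field $\C(x,y_0,\dots,y_{s-1})$ is mapped into itself by $\tau$. So we
obtain a compact Riemann surface $S$ and nonconstant holomorphic maps
$F\colon S\to S$ and $X,Y_j\colon S\to\P^1$ such that $Y_{j+s}=Y_j$,
$(X,Y_j)(S)=C_j$, and
\begin{equation}\label{eq:chain}
 X\circ F=A_1\circ X,\qquad
 Y_{j+n}\circ F^{\circ n}=A_2^{\circ n}\circ Y_j\quad(j,n\geq0).
\end{equation}
By Lemma~\ref{lem:sphere}, $S\cong\P^1$ and $\deg F=d$. Hence all the $Y_j$
have the same degree. By Lemma~\ref{lem:post}, some $v\in P(F)$ has an infinite
orbit. The same lemma, applied to \eqref{eq:chain} with $n=s$, shows that
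$Y_j(v)\in P(A_2)$ for all $j$.

The map $A_2$ has at most $2d-2$ critical points. Therefore two of the points
$Y_0(v),\dots,Y_{2d-2}(v)$ lie in the orbit of the same critical point, and
\[
 A_2^{\circ k}(Y_i(v))=A_2^{\circ l}(Y_j(v))
\]
for some $0\leq i<j\leq2d-2$ and $k,l\geq0$. Applying the iterates of
$A_2^{\circ s}$, we see that $A_2^{\circ k}\circ Y_i$ and
$A_2^{\circ l}\circ Y_j$ agree on the infinite $F^{\circ s}$-orbit of $v$. So
these functions are equal, and comparing their degrees gives $k=l$. Now
\eqref{eq:chain} yields $Y_{i+k}\circ F^{\circ k}=Y_{j+k}\circ F^{\circ k}$.
Hence $Y_{i+k}=Y_{j+k}$ and $C_{i+k}=C_{j+k}$, so that
$\per_\Phi(C)\leq j-i\leq2d-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}\,\textup{(3)}]
In diagram \eqref{eq:lift}, the finite set
$E=X_1^{-1}(\infty)\cup X_2^{-1}(\infty)$ satisfies $B^{-1}(E)=E$. Hence $B$
permutes $E$ and is totally ramified at each of its points. If $E$ had more
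than one point, $B$ would be conjugate to a power map, contrary to
Lemma~\ref{lem:sphere}. Thus $X_1$ and $X_2$ have a common pole, and $C$
contains $(\infty,\infty)$. Since $\infty$ is a superattracting fixed point of
$A_1$ and $A_2$, Proposition~\ref{prop:fixed} applies.
\end{proof}

\begin{remark}
The argument of Section~\ref{sec:proof} also applies to periodic curves in
$(\P^1)^n$, $n\geq2$, with dominant coordinate projections. In Case~1, pairs of
critical points are replaced by $n$-tuples. In Proposition~\ref{prop:fixed},
each of the last $n-1$ coordinates gives a sequence $(\gamma_j)$ that
eventually takes at most $d$ values, so the bound becomes $d^{n-1}$. By results
of Medvedev--Scanlon and Bell--Ghioca--Tucker, recalled in
\cite[Lemma~4.1]{Pak}, an irreducible periodic subvariety of $(\P^1)^n$ with
dominant coordinate projections is a product of such curves when the maps are
non-special. One thus recovers \cite[Theorem~4.2]{Pak} as well.
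\end{remark}

\end{document}
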